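\documentclass[12pt]{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\gam}{Gamma}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}
\title[Eigenvalue moduli and the Gram--Schmidt process]
{Eigenvalue moduli of products of complex Gaussian matrices from the Gram--Schmidt process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akemann and Strahov proved that the squared moduli of the eigenvalues of a product of $n$ independent $N\times N$ complex Ginibre matrices are distributed as $N$ independent random variables, the $k$th of which is a product of $n$ independent $\gam(k,1)$ variables. We give a short proof that starts from the matrices themselves. The independent variables appear as the squared lengths in the Gram--Schmidt process for the product. One triangular determinant, in which $n$ plays no role, transfers their law to the eigenvalues. The proof does not use the generalized Schur decomposition, the eigenvalue density of Akemann and Burda, or Meijer's $G$-functions. We also give short derivations of the hole probabilities and of the overcrowding estimate.
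\end{abstract}
\maketitle

\section{Introduction}
Products of random matrices have been studied since the work of Furstenberg and Kesten \cite{Furstenberg}, at first mainly for their growth rates. A standard tool for such questions is the Gram--Schmidt process. For a Gaussian matrix it produces independent lengths (Bartlett \cite{Bartlett}, and Goodman \cite{Goodman} in the complex case), and for a product the lengths of the factors are multiplied, see Newman \cite{Newman}.

The eigenvalues display a similar independence. Kostlan \cite{Kostlan} discovered that for one complex Ginibre matrix their squared moduli are distributed as independent gamma variables. Akemann and Strahov \cite{AS} extended this to products of $n$ matrices, and deduced asymptotic formulae for hole and overcrowding probabilities. Their proof rests on the joint eigenvalue density found by Akemann and Burda \cite{AB}, and most of the work lies in that density. To obtain it, one triangularizes all the factors at once by $n$ coupled unitary matrices (the generalized Schur decomposition), computes the Jacobian, and integrates to reach a weight given by a Meijer $G$-function. Kostlan's argument then yields independent variables, which are recognized as products of gamma variables by a theorem of Springer and Thompson \cite{Springer}. The same decomposition underlies the later treatments by Adhikari, Reddy, Reddy and Saha \cite{ARRS}, Ipsen \cite{Ipsen}, and Byun and Forrester \cite{BF}. Kieburg and K\"osters \cite{KK1,KK2} reach the density in another way, through the spherical transform.

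The aim of this paper is to prove the theorem of Akemann and Strahov without computing the density. We treat the product as a single matrix whose law is invariant under unitary multiplication on both sides. For any such matrix with a density, the moduli of the eigenvalues, listed in a suitable random order, have the law of the Gram--Schmidt lengths (Theorem \ref{ThmComparison}). The independence and the gamma variables then come directly from the Gaussian columns.

This comparison of moduli with lengths is in substance known from the study of Lyapunov exponents. It follows from the integral formula of Dedieu and Shub \cite{DS} for the invariant flags of a fixed matrix multiplied by a Haar unitary matrix, and the random order is theirs; see the account by Paik \cite{Paik}. The unordered version can be read from Kieburg and K\"osters \cite[Section 5]{KK2}, who treat the QR diagonal and the eigenvalue radii by means of the spherical and Harish transforms. These two works are the closest to ours. What we add is a direct proof of the comparison, and with it a complete elementary route from the Gaussian entries to the theorem. We write a matrix as $QT$ and as $QTQ^{-1}$, with $Q$ unitary and $T$ triangular, using the same coordinates for both. The two classical Jacobians then become two cases of one triangular determinant. Everything else is a factor common to the two cases, and it is never evaluated. No result from the works cited above is assumed in this proof.

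Section \ref{SecSetting} fixes the notation, and Section \ref{SecResults} contains the statements. The whole proof of the main theorem is in Section \ref{SecMain}. Sections \ref{SecExact}--\ref{SecOver} recover the other theorems of \cite{AS}.

\section{Ginibre products and their Gram--Schmidt lengths}\label{SecSetting}
A \textit{Ginibre matrix} is an $N\times N$ matrix whose entries are independent, each with density $\pi^{-1}e^{-|z|^2}$ on $\C$. Throughout, $X_1,\ldots,X_n$ are independent Ginibre matrices and
$$
P_n=X_1X_2\cdots X_n.
$$
Let $\gamma_{k,j}$, $k\geq1$, $1\leq j\leq n$, be independent random variables, where $\gamma_{k,j}$ has the $\gam(k,1)$ density $x^{k-1}e^{-x}/\Gamma(k)$ on $(0,\infty)$. Put
$$
R_k=\left(\gamma_{k,1}\gamma_{k,2}\cdots\gamma_{k,n}\right)^{1/2}.
$$

For an invertible matrix $A$, let $\ell_k(A)$ be the distance from its $k$th column to the span of the preceding columns, and let $\ell(A)=(\ell_1(A),\ldots,\ell_N(A))$. These are the \textit{Gram--Schmidt lengths} of $A$. Whenever $A=QT$ with $Q$ unitary and $T$ upper triangular, we have $\ell_k(A)=|T_{kk}|$.

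For $z\in\C^N$ and a permutation $\sigma\in S(N)$ we write $|z|=(|z_1|,\ldots,|z_N|)$ and $z_\sigma=(z_{\sigma(1)},\ldots,z_{\sigma(N)})$, and we set
$$
\Delta(z)=\prod_{j<i}(z_j-z_i),\qquad
v(z)=\prod_{k=1}^N|z_k|^{2(N-k)},\qquad
V(z)=\sum_{\sigma\in S(N)}v(z_\sigma).
$$

Two more definitions are needed only for the applications. Let $\mu$ be the law of a product of $n$ independent standard complex Gaussian variables. The \textit{generalized infinite Ginibre ensemble} of \cite{AS} is the determinantal process on $\C$ whose kernel with respect to $\mu$ is
$$
K(z,\xi)=\sum_{k=1}^{\infty}\varphi_k(z)\overline{\varphi_k(\xi)},\qquad
\varphi_k(z)=\frac{z^{k-1}}{\Gamma(k)^{n/2}}.
$$
(In \cite{AS} the measure $\mu$ is specified by its density; the two descriptions agree by (\ref{Density}) with $k=1$.) The Meijer functions that occur in the exact formulae are
\begin{equation}\label{Meijer}
G_{p,q}^{q,0}\left(x\,\biggl|\begin{array}{c}a_1,\ldots,a_p\\ b_1,\ldots,b_q\end{array}\right)
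=\frac{1}{2\pi i}\int_{c-i\infty}^{c+i\infty}
\frac{\prod_{j=1}^q\Gamma(b_j+s)}{\prod_{j=1}^p\Gamma(a_j+s)}\,x^{-s}\,ds,
\end{equation}
where the line of integration lies to the right of all poles.

\section{Statement of results}\label{SecResults}
\subsection{The law of the moduli}
The main theorem is the following.

\begin{thm}[Akemann and Strahov]\label{ThmMain}
For all $n,N\geq1$, the unordered collection of the moduli of the eigenvalues of $P_n$ is distributed as $\{R_1,\ldots,R_N\}$.
\end{thm}

We obtain it from a statement about a single matrix.

\begin{thm}\label{ThmComparison}
Let $M$ be a random complex $N\times N$ matrix with a Lebesgue density $p$ such that $p(UAW)=p(A)$ for all $A$ and all unitary $U,W$. Let $\lambda=(\lambda_1,\ldots,\lambda_N)$ list its eigenvalues. Given $M$, choose $\tau\in S(N)$ with probabilities
$$
\Prob\{\tau=\sigma\mid M\}=v(\lambda_\sigma)/V(\lambda).
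$$
Then the vectors $|\lambda_\tau|$ and $\ell(M)$ have the same distribution.
\end{thm}

\noindent{\bf Remarks.}\\
(a) The case $n=1$ of Theorem \ref{ThmMain} is Kostlan's theorem, which is thus proved here as well.\\
(b) Theorem \ref{ThmComparison} is the comparison that goes back to \cite{DS,KK2}. For $M=P_n$ it provides a labelling of the eigenvalues under which the moduli are actually independent: $|\lambda_\tau|$ is distributed as $(R_N,\ldots,R_1)$.

\subsection{Exact formulae}
For finite $N$, let $\cN(r;N)$ count the eigenvalues of $P_n$ in the disk $|z|\leq r$. Let $\cN(r;\infty)$ count the points of the generalized infinite Ginibre ensemble in this disk. The next three theorems are also due to Akemann and Strahov \cite{AS}; we state the asymptotics with explicit error terms.

\begin{thm}\label{ThmExact}
The density of $R_k^2$ is
\begin{equation}\label{Density}
\varrho_k(x)=\Gamma(k)^{-n}\,G_{0,n}^{n,0}(x\,|\,k-1,\ldots,k-1),\qquad x>0.
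\end{equation}
For $1\leq N\leq\infty$ and $r>0$,
$$
\Prob\{\cN(r;N)=0\}=\prod_{k=1}^N\Gamma(k)^{-n}\,
G_{1,n+1}^{n+1,0}\left(r^2\,\biggl|\begin{array}{c}1\\ 0,k,\ldots,k\end{array}\right).
$$
\end{thm}

\subsection{Large holes}
\begin{thm}\label{ThmHole}
Fix $n$ and let $r\rightarrow\infty$.\\
\textbf{(A)} For fixed finite $N$,
$$
\Prob\{\cN(r;N)=0\}=
\frac{(2\pi)^{(n-1)N/2}}{n^{N/2}\prod_{k=1}^N\Gamma(k)^n}\,
r^{N(N-1/n)}e^{-nNr^{2/n}}\left(1+O(r^{-2/n})\right).
$$
\textbf{(B)} For the infinite ensemble,
$$
\log\Prob\{\cN(r;\infty)=0\}=-\frac n4\,r^{4/n}+O\left(r^{2/n}\log r\right).
$$
\end{thm}

\subsection{Overcrowding}
\begin{thm}\label{ThmOver}
Fix $n$ and $r>0$. As $m\rightarrow\infty$,
$$
\log\Prob\{\cN(r;\infty)\geq m\}=-\frac n2\,m^2\log m+O(m^2).
$$
\end{thm}

\noindent{\bf Remark.} For $n=1$, Theorem \ref{ThmHole} (B) can be found in Hough, Krishnapur, Peres and Vir\'ag \cite[Section 7.2]{Hough}, and Theorem \ref{ThmOver} in Krishnapur \cite{Krishnapur}. Our proofs follow the general plan of these works and of \cite{AS}. They are shortened by the arithmetic-geometric mean inequality in the first case, and by a single union bound in the second.

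\section{Proofs of Theorems \ref{ThmMain} and \ref{ThmComparison}}\label{SecMain}
\subsection{The lengths of a product}
We begin with the classical argument of \cite{Bartlett,Goodman,Newman}.

\begin{prop}\label{PropLengths}
The vector $\ell(P_n)$ is distributed as $(R_N,\ldots,R_1)$.
\end{prop}
\begin{proof}
Given the first $k-1$ columns of a Ginibre matrix $X$, the number $\ell_k(X)^2$ is the squared norm of a standard complex Gaussian vector in dimension $N-k+1$. It is therefore a $\gam(N-k+1,1)$ variable independent of those columns. This settles the case $n=1$.

For $n>1$ write $Y=X_2\cdots X_n=QT$, with $Q$ unitary and $T$ upper triangular. Then $X=X_1Q$ is a Ginibre matrix independent of $Y$, and $P_n=XT$. Since diagonals of upper triangular matrices multiply, $\ell_k(P_n)=\ell_k(X)\ell_k(Y)$ for all $k$. The claim follows by induction.
\end{proof}

\subsection{One change of variables for two decompositions}
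We use the change of variables formula with multiplicities (see Evans and Gariepy \cite[Section 3.3]{EG}): if $\Phi:\R^d\rightarrow\R^d$ is smooth and $u\geq0$ is Borel, then
\begin{equation}\label{Area}
\int\sum_{x\in\Phi^{-1}(y)}u(x)\,dy=\int u(x)\,|\det\Phi'(x)|\,dx.
\end{equation}

\begin{prop}\label{PropTwo}
Let $M$ be as in Theorem \ref{ThmComparison}. There is a function $g\geq0$ on $\C^N$, depending only on $|z|$, such that for all Borel functions $f,h\geq0$
\begin{align}
\E f(\ell(M))&=\int_{\C^N}f(|z|)\,v(z)\,g(z)\,dz,\label{QR}\\
\E\sum_{\sigma\in S(N)}h(\lambda_\sigma)&=\int_{\C^N}h(z)\,|\Delta(z)|^2g(z)\,dz.\label{Schur}
\end{align}
Here $dz$ is Lebesgue measure.
\end{prop}
\begin{proof}
Let $L$ range over the complex lower triangular matrices with ones on the diagonal, and let $Q=Q(L)$ be the unitary matrix obtained by applying the Gram--Schmidt process to the columns of $L$. Let $T$ range over all complex upper triangular matrices, and let $z$ denote the diagonal of $T$. The pairs $(L,T)$ form a copy of $\C^{N^2}$, on which we consider the two smooth maps
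$$
\Phi_\eps(L,T)=QTQ^{-\eps},\qquad \eps\in\{0,1\}.
$$

\textit{The Jacobian.} With $\Omega=Q^{-1}dQ$ we have
$$
Q^{-1}(d\Phi_\eps)Q^{\eps}=dT+\Omega T-\eps T\Omega,
$$
and the unitary factors on the left preserve volume. On and above the diagonal, the entries on the right are $dT_{ij}$ plus terms linear in $dL$. For $i>j$ the $(i,j)$ entry is
$$
(z_j-\eps z_i)\,\Omega_{ij}+\sum_{l<j}\Omega_{il}T_{lj}-\eps\sum_{l>i}T_{il}\Omega_{lj}.
$$
The two sums contain only entries of $\Omega$ lying farther below the diagonal than $(i,j)$. Thus the entries with $i>j$, ordered by $i-j$, arise from $(\Omega_{ij})_{i>j}$ by a triangular complex linear map with diagonal coefficients $z_j-\eps z_i$. Consequently
\begin{equation}\label{Jacobian}
|\det\Phi_\eps'(L,T)|=J(L)\prod_{i>j}|z_j-\eps z_i|^2,
\end{equation}
where $J(L)$ is the absolute determinant of the real linear map $dL\mapsto(\Omega_{ij})_{i>j}$. It depends neither on $T$ nor on $\eps$. The product in (\ref{Jacobian}) equals $v(z)$ for $\eps=0$, and $|\Delta(z)|^2$ for $\eps=1$.

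\textit{The common factor.} Apply (\ref{Area}) to $u(L,T)=h(z)p(T)$. Since $p(\Phi_\eps(L,T))=p(T)$, we obtain
\begin{equation}\label{Both}
\E\sum_{(L,T)\in\Phi_\eps^{-1}(M)}h(z)=\int_{\C^N}h(z)\prod_{i>j}|z_j-\eps z_i|^2\,g(z)\,dz,
\end{equation}
where, with $B$ running over the strictly upper triangular matrices,
$$
g(z)=\int J(L)\,dL\int p(\diag(z)+B)\,dB.
$$
Multiplication on the left by a diagonal unitary matrix preserves both $p$ and $dB$. Hence $g$ depends only on $|z|$.

\textit{The preimages.} The flag of an invertible matrix is the chain of the spans of its first $k$ columns, $1\leq k\leq N$. Call this flag generic if the leading principal minors of the matrix are nonzero. By Gaussian elimination, a generic flag is the flag of exactly one $L$; it is then also the flag of $Q(L)$.

The equation $\Phi_0(L,T)=M$ says that $M$ and $L$ have the same flag and that $T=Q^{-1}M$. Since $M$ has a density, it is almost surely invertible with a generic flag. So there is exactly one solution, and for it $|z|=\ell(M)$. Thus (\ref{Both}) gives (\ref{QR}).

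The equation $\Phi_1(L,T)=M$ says that the flag of $L$ is invariant under $M$ and that $T=Q^{-1}MQ$. Almost surely the eigenvalues of $M$ are distinct. There is then one invariant flag for each ordering $\sigma$ of the eigenvectors, and the corresponding diagonal is $z=\lambda_\sigma$. All $N!$ of these flags are almost surely generic. Indeed, $M$ has the law of $UMU^{-1}$, with $U$ an independent Haar unitary matrix, and the image of any fixed flag under $U$ is distributed as the flag of a Ginibre matrix. Thus (\ref{Both}) gives (\ref{Schur}).
\end{proof}

\subsection{Proof of Theorem \ref{ThmComparison}}
As in \cite{Kostlan}, we average over the arguments of $z_1,\ldots,z_N$. The monomials in
$$
\Delta(z)=\sum_{\sigma\in S(N)}\sgn(\sigma)\prod_{k=1}^Nz_{\sigma(k)}^{N-k}
$$
are orthogonal under this averaging, so the average of $|\Delta(z)|^2$ is $V(z)$. Given a Borel function $f\geq0$, put $h(z)=f(|z|)v(z)/V(z)$. This is defined when no $z_k$ vanishes, and it depends only on $|z|$. By Proposition \ref{PropTwo},
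\begin{align*}
\E f(|\lambda_\tau|)=\E\sum_{\sigma}h(\lambda_\sigma)
&=\int h\,|\Delta|^2g\,dz=\int h\,Vg\,dz\\
&=\int f(|z|)\,v\,g\,dz=\E f(\ell(M)).
\end{align*}
This proves the theorem. \qed

\subsection{Proof of Theorem \ref{ThmMain}}
Given $X_2,\ldots,X_n$, the matrix $P_n$ is almost surely an invertible linear image of $X_1$. Hence $P_n$ has a density. Its law is unchanged by $P_n\mapsto UP_nW$ for unitary $U,W$, so averaging the density over Haar distributed $U,W$ gives a version with the invariance required in Theorem \ref{ThmComparison}. By that theorem and Proposition \ref{PropLengths}, the vector $|\lambda_\tau|$ is distributed as $(R_N,\ldots,R_1)$. It remains to forget the order. \qed

\section{Proof of Theorem \ref{ThmExact}}\label{SecExact}
We first record the analogue of Theorem \ref{ThmMain} for $N=\infty$. It is an instance of a standard property of radial determinantal processes, cf.\ \cite[Section 4.7]{Hough}.

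\begin{prop}\label{PropInfinite}
The moduli of the points of the generalized infinite Ginibre ensemble are distributed as $\{R_1,R_2,\ldots\}$.
\end{prop}
\begin{proof}
Under $\mu$, the variable $|z|^2$ is a product of $n$ independent exponential variables. The weight $x^{k-1}/\Gamma(k)$ turns each of them into a $\gam(k,1)$ variable. Hence $|z|$ has the law of $R_k$ under $|\varphi_k|^2d\mu$.

Let $u:\C\rightarrow[0,1]$ be a radial Borel function with bounded support. The functions $\sqrt u\,\varphi_k$ are orthogonal in $L^2(\mu)$. Their squared norms are $\E u(R_k)$, with finite sum $\int u(z)K(z,z)\,d\mu$. The Fredholm expansion for a determinantal process therefore gives
$$
\E\prod_{z}(1-u(z))=\det\left(I-\sqrt u\,K\sqrt u\right)=\prod_{k=1}^\infty\left(1-\E u(R_k)\right),
$$
where the first product is over the points of the process. The right-hand side equals $\E\prod_k(1-u(R_k))$, and these expectations determine the law of the moduli.
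\end{proof}

For $1\leq N\leq\infty$ we now have
\begin{equation}\label{HoleProduct}
\Prob\{\cN(r;N)=0\}=\prod_{k=1}^N\Prob\{R_k>r\}.
\end{equation}
By independence $\E R_k^{2s}=\Gamma(k+s)^n/\Gamma(k)^n$, and this function is integrable on any line $\operatorname{Re}s=c>0$. Mellin inversion gives
$$
\varrho_k(x)=\frac{1}{2\pi i}\int_{c-i\infty}^{c+i\infty}\frac{\Gamma(k+s)^n}{\Gamma(k)^n}\,x^{-s-1}\,ds,
$$
which is (\ref{Density}) after a shift of $s$ by one. Integration over $x>r^2$ replaces $x^{-s-1}$ by $r^{-2s}/s=r^{-2s}\Gamma(s)/\Gamma(1+s)$. By (\ref{Meijer}), the factors in (\ref{HoleProduct}) are those stated in the theorem. \qed

\section{Proof of Theorem \ref{ThmHole}}\label{SecHole}
From now on $t=r^{2/n}$, and $S_k=R_k^{2/n}$ is the geometric mean of $\gamma_{k,1},\ldots,\gamma_{k,n}$. The events $\{R_k>r\}$ and $\{S_k>t\}$ coincide.

\subsection{Finite matrices}
Write $\gamma_{k,j}=se^{u_j}$, where $u_1+\cdots+u_n=0$. In these coordinates the density of $S_k$ is
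$$
\frac{n\,s^{nk-1}}{\Gamma(k)^n}\int_{\R^{n-1}}\exp\left\{-s\left(e^{u_1}+\cdots+e^{u_n}\right)\right\}du_1\cdots du_{n-1}.
$$
The function $e^{u_1}+\cdots+e^{u_n}$ of $u_1,\ldots,u_{n-1}$ is strictly convex. It attains its minimum $n$ at the origin, where its Hessian $(1+\delta_{ij})$ has determinant $n$. By Laplace's method the integral equals $(2\pi/s)^{(n-1)/2}n^{-1/2}e^{-ns}(1+O(1/s))$ as $s\rightarrow\infty$. Integrating the density over $s>t$, we find
$$
\Prob\{S_k>t\}=\frac{(2\pi)^{(n-1)/2}}{n^{1/2}\,\Gamma(k)^n}\,t^{nk-(n+1)/2}e^{-nt}\left(1+O(1/t)\right).
$$
Since $t^{nk-(n+1)/2}=r^{2k-1-1/n}$, substitution in (\ref{HoleProduct}) proves (A). \qed

\subsection{The infinite ensemble}
A geometric mean lies between the minimum and the arithmetic mean. Therefore
\begin{equation}\label{Sandwich}
\Prob\{\gamma_{k,1}>t\}^n\leq\Prob\{S_k>t\}\leq\Prob\{\gamma_{k,1}+\cdots+\gamma_{k,n}>nt\}.
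\end{equation}

Suppose first that $k\leq t$, and put $H(x)=1-x+x\log x$. By the exponential Markov inequality with parameter $\theta=1-k/t$, the right-hand side of (\ref{Sandwich}) is at most
$$
\left(e^{-\theta t}(1-\theta)^{-k}\right)^n=e^{-ntH(k/t)}.
$$
For the left-hand side, the bound $(k-1)!\leq e(k/e)^k$ gives
$$
\Prob\{\gamma_{k,1}>t\}\geq\frac{t^{k-1}e^{-t}}{(k-1)!}\geq\frac{e^{-tH(k/t)}}{et}.
$$
Thus $\log\Prob\{S_k>t\}=-ntH(k/t)+O(\log t)$, uniformly in $k\leq t$. The function $H$ is bounded and monotone on $[0,1]$, and its integral is $1/4$. Hence
\begin{equation}\label{SmallK}
\sum_{k\leq t}\log\Prob\{S_k>t\}=-\frac n4\,t^2+O(t\log t).
\end{equation}

For the remaining factors put $a_k=\Prob\{\gamma_{k,1}\leq t\}$. The $\gam(k,1)$ densities sum to $1$ on $(0,\infty)$, so $\sum_{k\geq1}a_k=t$. For $k>t$ we have $a_k\leq c$, where $c=\sup_j\Prob\{\gamma_{j,1}\leq j\}$ is less than $1$ by the central limit theorem. By (\ref{Sandwich}),
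$$
0\geq\sum_{k>t}\log\Prob\{S_k>t\}\geq n\sum_{k>t}\log(1-a_k)\geq-\frac{nt}{1-c}.
$$
Together with (\ref{HoleProduct}) and (\ref{SmallK}), this proves (B). \qed

\section{Proof of Theorem \ref{ThmOver}}\label{SecOver}
Put $p_k=\Prob\{S_k\leq t\}$. By Proposition \ref{PropInfinite} and the union bound,
\begin{equation}\label{Union}
\prod_{j=1}^mp_j\leq\Prob\{\cN(r;\infty)\geq m\}
\leq\sum_{k_1<\cdots<k_m}p_{k_1}\cdots p_{k_m}
\leq\prod_{j=1}^m\sum_{k\geq j}p_k,
\end{equation}
where the last step uses $k_j\geq j$. From below,
$$
p_j\geq\Prob\{\gamma_{j,1}\leq t\}^n\geq\left(\frac{e^{-t}t^j}{j!}\right)^n.
$$
From above, Markov's inequality and $\E\gamma_{k,1}^{-(k-1)}=1/(k-1)!$ give $p_k\leq\left(t^{k-1}/(k-1)!\right)^n$. It follows that
$$
\sum_{k\geq j}p_k\leq\Biggl(\sum_{k\geq j}\frac{t^{k-1}}{(k-1)!}\Biggr)^n
\leq\left(\frac{e^t\,t^{j-1}}{(j-1)!}\right)^n.
$$
So the $j$th factor at either end of (\ref{Union}) is $\exp\{-nj\log j+O(j)\}$. Since $\sum_{j\leq m}j\log j=\frac12m^2\log m+O(m^2)$, the theorem follows. \qed

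\end{document}
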